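\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Exotic potentials with a fourth order integral]{Exotic quantum potentials with a fourth order integral separating in Cartesian coordinates:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Marquette, Sajedi and Winternitz that classifies the exotic quantum potentials $V_1(x)+V_2(y)$ with a fourth order integral of motion. All cases reduce to one equation for a second order operator in one variable. A single integration, performed at fixed energy, turns it into an equation of second order and second degree. We solve the latter directly and recover the twelve families of potentials, their integrals and the Painlev\'e property.
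\end{abstract}

\maketitle

\section{Introduction}

We consider quantum Hamiltonians in the Euclidean plane of the form
\begin{equation}\label{H}
H=\tfrac12(p_1^2+p_2^2)+V_1(x)+V_2(y),\qquad p_1=-i\hbar\partial_x,\quad p_2=-i\hbar\partial_y .
\end{equation}
Putting $V_1=\hbar^2u/2$ and $V_2=\hbar^2v/2$, we have
\[
H=\tfrac{\hbar^2}{2}(H_1+H_2),\qquad H_1=-\partial_x^2+u(x),\quad H_2=-\partial_y^2+v(y).
\]
An integral of motion is a differential operator commuting with $H$. The operators $H_1$ and $H_2$ are always integrals, and superintegrability requires a third one. A fourth order integral is \emph{nontrivial} if its order cannot be lowered by subtracting a linear combination of $H_1^2$, $H_1H_2$ and $H_2^2$. A function of one variable is \emph{exotic} if on no interval does it satisfy a nonzero linear ordinary differential equation (ODE) with polynomial coefficients. The potential is exotic if $u$ or $v$ is. The problem is local: $u$ and $v$ are real, and all coefficients are smooth on a rectangle that we shrink when necessary.

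Systems with second order integrals were classified by Fri\v{s} et al.\ \cite{Fris}. Exotic potentials appeared in the work of Gravel and Winternitz on third order integrals \cite{GW,Gravel}. Marquette, Sajedi and Winternitz \cite{MSW17} then proved that the exotic potentials \eqref{H} with a nontrivial fourth order integral fall into twelve families. These are governed by ODEs with the Painlev\'e property (no movable branch points), and are expressed through elliptic functions and the first five Painlev\'e transcendents. Their proof divides into cases according to the leading term of the integral, the form of $V_1$ and the rank of a matrix of coefficients. In some cases two nonlinear ODEs must be solved together. The surviving equations are transformed to Chazy's first class, and their solutions are taken from Cosgrove and Scoufis \cite{CS}.

The same authors later constructed superintegrable systems from pairs of one-dimensional operator algebras of prescribed types \cite{MSW19}. That is the work closest in spirit to ours; here the one-dimensional relation is deduced from the existence of the integral. Relations of this kind had been connected with Painlev\'e equations by Veselov and Shabat \cite{VS}, Adler \cite{Adler}, and Fushchych and Nikitin \cite{FN}. Integrals of arbitrary order are studied by Escobar-Ruiz, Linares and Winternitz \cite{ELW} and by Marquette and Parr \cite{MP}, who also compute further fourth order systems.

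Our aim is a simpler proof of the theorem of \cite{MSW17}. There are three simplifications.
\begin{enumerate}
\item We expand the integral in powers of $p_1$ alone. Every case then leads to the same equation \eqref{main}, and no pair of nonlinear ODEs has to be solved.
\item We keep the energy as a variable in that equation. One integrating factor then gives the potential and all the first integrals needed.
\item A root of a quadratic equation gives the second, third, fourth and fifth transcendents.
\end{enumerate}
We use neither the Painlev\'e test nor the classifications of Chazy and of Cosgrove and Scoufis. Apart from textbook facts on ODEs and elliptic functions, we quote only Moyal's commutator formula and the meromorphy of the classical Painlev\'e transcendents.

Section 2 contains the determining equation and the restriction that an exotic potential places on the integral. In Section 3 we find $u$ and reduce the problem to one dimension. The ODEs for $v$ are derived in Section 4 and solved in Section 5. The resulting theorem and the list of potentials are in Section 6.

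\section{THE DETERMINING EQUATION AND ITS LINEAR COMPATIBILITY CONDITION}

As in Hietarinta \cite{Hietarinta}, we represent operators by their Weyl symbols. These are polynomials in variables $\xi,\eta$ that stand for $-i\partial_x,-i\partial_y$. An operator and its symbol are denoted by the same letter. Moyal's formula \cite{Moyal} states that if $F$ has degree at most four in $\eta$, then the symbol of $\frac i2[H_2,F]$ is $DF$, where
\begin{equation}\label{D}
D=\eta\,\partial_y-\tfrac12v'\partial_\eta+\tfrac1{48}v'''\partial_\eta^3 .
\end{equation}
Hence a fourth order operator $Y$ is an integral if and only if
\begin{equation}\label{det}
\big(\xi\,\partial_x-\tfrac12u'\partial_\xi+\tfrac1{48}u'''\partial_\xi^3+D\big)Y=0 .
\end{equation}
The operator in brackets is real and reverses parity in $(\xi,\eta)$. We may therefore take $Y$ real and even:
\[
Y=\sum_{j=0}^4f_j(x,y)\,\xi^j\eta^{4-j}+\sum_{j=0}^2g_j(x,y)\,\xi^j\eta^{2-j}+g_*(x,y).
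\]
Coefficients with indices outside these ranges are zero. The terms of degrees five and three in \eqref{det} are
\begin{align}
\partial_xf_{j-1}+\partial_yf_j&=0, && 0\le j\le5,\label{deg5}\\
2(\partial_xg_{j-1}+\partial_yg_j)&=(j+1)f_{j+1}u'+(4-j)f_jv', && 0\le j\le3.\label{deg3}
\end{align}
By induction, \eqref{deg5} gives $\partial_y^{j+1}f_j=\partial_x^{5-j}f_j=0$, so the $f_j$ are polynomials. It also shows that $f_4$ is constant if $f_3=0$, and that $f_0,f_2,f_4$ are all constant if $f_1=f_3=0$. Thus $Y$ is nontrivial exactly when $(f_1,f_3)\ne(0,0)$.

We now form the linear compatibility condition of Post and Winternitz \cite{PW}, differentiated twice in $y$ as in \cite{MSW17}. Apply $(-1)^j\partial_x^{3-j}\partial_y^{j+2}$ to \eqref{deg3} and sum over $j$. The $g_j$ cancel, and $u$ drops out because $\partial_y^{j+2}f_{j+1}=0$. What remains is
\[
\sum_{j=0}^3(-1)^j(4-j)\,\partial_y^{j+2}\big(v'\,\partial_x^{3-j}f_j\big)=0 .
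\]
For each fixed $x$ this is a linear ODE for $v$ with polynomial coefficients and leading term $-f_3v^{(6)}$. So if $v$ is exotic and $Y$ is nontrivial, then
\begin{equation}\label{exotic}
f_3=0,\qquad f_1\ne0 .
\end{equation}
This is also the working hypothesis of \cite[Section 5.2]{MSW17}, where our $f_3$ is called $f_2$. From here on we assume only \eqref{exotic}.

\section{REDUCTION TO ONE DIMENSION}

\subsection{The two forms of $u(x)$}
After subtracting $f_4H_1^2$ we can write $Y=A\xi^2+Y_1\xi+Y_0$, with coefficients depending on $x,y,\eta$. The powers of $\xi$ in \eqref{det} give
\[
\partial_xA=0,\qquad \partial_xY_1=-DA,\qquad \partial_xY_0=u'A-DY_1,\qquad 2DY_0=u'Y_1 .
\]
Put $T=DA$. The first three equations say that
\begin{equation}\label{Y}
Y=(\xi^2+u)A+\xi(B-xT)-x\,DB+\tfrac12x^2DT+C,
\end{equation}
where $A,B,C$ depend on $y,\eta$ only. The fourth becomes
\begin{equation}\label{sep}
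(2u+xu')\,T-u'B+x^2D^2T-2x\,D^2B+2\,DC=0 .
\end{equation}
(This has the shape of the classical condition for a point symmetry of the time dependent Schr\"odinger equation \cite{Boyer}, with $D$ as the time derivative.)

The symbols $B$ and $T$ are odd in $\eta$ and of degree at most three. At least one has degree three, since $f_1$ is the coefficient of $\eta^3$ in $B-xT$. We claim that for some real constant $\omega^2$, of either sign or zero, the following two statements hold. First, up to a translation and an additive constant, $u$ is one of
\begin{equation}\label{u}
u^{(a)}=\omega^2x^2+cx,\qquad u^{(b)}=\frac{\omega^2x^2}{4}+\frac a{x^2}.
\end{equation}
Second, there is a real odd symbol $K(y,\eta)$ of degree three with
\begin{equation}\label{K}
D^2K+\omega^2K=0 .
\end{equation}

\smallskip\noindent
\emph{Case I. $T=0$.} Evaluate \eqref{sep} at a point $(y,\eta)$ where $B\neq0$. We see that $u'$ is affine, so $u=u^{(a)}$. The coefficient of $x$ in \eqref{sep} then gives \eqref{K} with $K=B$.

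\smallskip\noindent
\emph{Case II. $T\ne0$.} Choose a point $(y,\eta)$ where $T\neq0$. A translation of $x$ adds a multiple of $T$ to $B$, so we may assume that $B$ vanishes at this point. Evaluating \eqref{sep} there, we see that $2u+xu'$ is a polynomial of degree at most two. Hence $u=\frac14\omega^2x^2+cx+a/x^2$, up to a constant. The coefficients of $x^2$, $x$ and $x^{-3}$ in \eqref{sep} give
\[
D^2T+\omega^2T=0,\qquad 6cT=4D^2B+\omega^2B,\qquad aB=0 .
\]
If $a\ne0$, then $B=0$, so $c=0$ and $u=u^{(b)}$. If $a=0$ and $\omega\ne0$, a translation removes $c$ and again $u=u^{(b)}$. If $a=\omega=0$, then $u=u^{(a)}$.

If $T$ has degree three, take $K=T$. If it has degree one, take the symbol $K=2(\eta^2+v)T-\frac12\partial_y^2T$ of $H_2T+TH_2$. It satisfies \eqref{K} because multiplication by $H_2$ commutes with $[H_2,\cdot\,]$. This proves the claim.

\subsection{The integrals}
Let $E=\eta^2+v$ be the symbol of $H_2$. We write even symbols as polynomials in $E$, and a prime on them means $\partial_y$ at fixed $E$. The first two terms of \eqref{D} annihilate $E$, so for
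\[
\phi=s(y)E+\sigma(y)
\]
we have $D\phi=\eta\phi'=\eta(s'E+\sigma')$. Every odd symbol of degree three has this form. Thus we may put $K=D\phi$, and \eqref{K} becomes
\begin{equation}\label{main}
D^3\phi+\omega^2D\phi=0,\qquad s'\not\equiv0 .
\end{equation}

Conversely, let \eqref{main} hold. Then \eqref{sep} is satisfied by $(A,B,C)=(0,D\phi,\frac12c\phi)$ for $u^{(a)}$, and by $(A,B,C)=(\phi,0,0)$ for $u^{(b)}$. The corresponding integrals are
\begin{equation}\label{int}
\begin{aligned}
Y^{(a)}&=\xi\,D\phi-x\,D^2\phi+\tfrac12c\,\phi,\\
Y^{(b)}&=(\xi^2+u^{(b)})\,\phi-x\xi\,D\phi+\tfrac12x^2D^2\phi .
\end{aligned}
\end{equation}
They satisfy \eqref{exotic}, with $f_1=s'$ and $f_1=-xs'$ respectively. \emph{An integral satisfying \eqref{exotic} therefore exists if and only if $u$ has one of the forms \eqref{u} and \eqref{main} has a solution with the same $\omega^2$.}

The coefficient of $\eta^5$ in \eqref{main} is $s'''$, so $s$ is linear or quadratic. By scaling $\phi$, subtracting a constant multiple of $E$ and translating $y$, we arrange that
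\[
s=y\qquad\text{or}\qquad s=y^2/4 .
\]
Below we allow $\sigma$ to be complex. This is harmless, since for real $v'$ and $\omega^2$ the real part of $\phi$ solves \eqref{main} with the same $s$.

\section{THE NONLINEAR ODES FOR $v(y)$}

Put $\lambda=2\omega$. The leading terms of $D\phi$ and $D^2\phi$ are $s'\eta^3$ and $s''\eta^4$, so \eqref{D} gives
\[
D^2\phi=(E-v)\phi''-\tfrac12v'\phi'+\tfrac18s'v''',\qquad D^3\phi=\eta\,\big(D^2\phi+\tfrac12s''v''\big)' .
\]
Thus \eqref{main} says that
\[
\big(\tfrac12s'v'''+2s''v''\big)+4(E-v)\phi''-2v'\phi'+\lambda^2\phi
\]
is independent of $y$. In particular the coefficient of $E$, which is $4\sigma''-4s''v-2s'v'+\lambda^2s$, is constant. Differentiating it twice shows that the first bracket differs from $\sigma''''=\phi''''$ by a constant. Exchanging the two does not affect the coefficient of $E$, so the step is reversible. Hence \eqref{main} is equivalent to
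\begin{equation}\label{fourth}
\phi''''+4(E-v)\phi''-2v'\phi'+\lambda^2\phi=\chi(E),
\end{equation}
where $\chi=4s''E^2+\cdots$ is a polynomial with constant coefficients.

We treat \eqref{fourth} by two devices from the theory of finite gap potentials: the quadratic first integral used by Gel'fand and Dikii \cite{GD}, and Dubrovin's use of a zero in the energy as a coordinate \cite{Dubrovin}. Multiplying by $-2\phi'$ and integrating gives the equivalent equation
\begin{equation}\label{first}
\phi''^2-2\phi'\phi'''-4(E-v)\phi'^2=R(E,\phi),
\end{equation}
where $R(E,\phi)=\lambda^2\phi^2-2\chi(E)\phi+\psi(E)$. The integration constant $\psi$ is a polynomial of degree at most three. Comparing coefficients of $E^3$, we find
\begin{equation}\label{R}
R(\mu,z)=-4\mu^2\ell+S(\mu,z),\qquad
\ell=\begin{cases}\mu&\text{if }s=y,\\ z&\text{if }s=y^2/4.\end{cases}
\end{equation}
Here $S$ is any polynomial of degree at most two in which $z^2$ has coefficient $\lambda^2$.

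Now let $\mu(y)$ be the value of $E$ at which $\phi'$ vanishes, and let $z(y)$ be the value of $\phi$ there:
\begin{equation}\label{muz}
\mu=-\sigma'/s',\qquad z=\sigma+s\mu,\qquad \phi=s\,(E-\mu)+z .
\end{equation}
A dot will denote $s'\,d/dy$, and we put $\nabla=\partial_\mu+s\,\partial_z$. Note that $\nabla\ell=s'^2$ in both cases. A pair $(\mu,z)$ comes from a function $\sigma$ exactly when $\dot z=s\dot\mu$. With $h=E-\mu$ we have
\[
\phi'=s'h,\qquad \phi''=s''h-\dot\mu,\qquad s'\phi'''=-s''\dot\mu-\ddot\mu,
\]
and \eqref{first} reads
\[
\dot\mu^2+2\ddot\mu\,h+\big(s''^2+4s'^2(v-\mu)\big)h^2-4s'^2h^3=R(\mu+h,\,z+sh).
\]
The terms in $h^3$ agree by \eqref{R}. Comparing the other terms, we find that \eqref{main} is equivalent to the system
\begin{equation}\label{sys}
\dot\mu^2=R(\mu,z),\qquad 2\ddot\mu=\nabla R,\qquad \dot z=s\dot\mu,
\end{equation}
together with the formula
\begin{equation}\label{v}
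v=-\mu-\frac{\ell}{s'^2}+\frac{q(s)-s''^2}{4s'^2}
 =2\Big(\frac{\sigma}{s'}\Big)'+\frac{q(s)-s''^2}{4s'^2}.
\end{equation}
Here $q(s)=\frac12\nabla^2S=\lambda^2s^2+\cdots$ is the homogeneous quadratic part of $S$ evaluated at $(1,s)$.

Written for $\sigma$ as a function of $s$, the first two equations in \eqref{sys} are the equations SD-I and Chazy I at which \cite{MSW17} arrives case by case.

\section{INTEGRATION IN TERMS OF PAINLEV\'E TRANSCENDENTS}

\subsection{General comments}
With $P=P(t)$, $P'=dP/dt$ and $\Theta=t\,d/dt$, the first five Painlev\'e equations are
\begin{align*}
&P_1: & P''&=6P^2+t,\\
&P_2: & P''&=2P^3+tP+\alpha,\\
&P_3: & \Theta^2\log P&=t\Big(\alpha P+\frac\beta P\Big)+t^2\Big(\gamma P^2+\frac\delta{P^2}\Big),\\
&P_4: & P''&=\frac{P'^2}{2P}+\frac32P^3+4tP^2+2(t^2-\alpha)P+\frac\beta P,\\
&P_5: & \Theta^2\log P&=\frac{P+1}{P-1}\Big(\frac12(\Theta\log P)^2+\delta t^2\Big)+(P-1)^2\Big(\alpha+\frac\beta{P^2}\Big)+\gamma t .
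\end{align*}
Every local solution of $P_1$, $P_2$ or $P_4$ extends meromorphically to $\mathbb C$. Every local solution of $P_3$ or $P_5$ extends meromorphically to the universal cover of $\mathbb C\setminus\{0\}$ \cite[Chapter 1]{GLS}.

Solutions of \eqref{sys} are analytic where $s'\ne0$. If $\mu$ is constant, so is $z$, and \eqref{v} gives, up to a constant,
\begin{equation}\label{elem}
v=\omega^2y^2+\tilde cy\qquad\text{or}\qquad v=\frac{\omega^2y^2}4+\frac{\tilde a}{y^2}.
\end{equation}
All of these occur: take $\mu=z=0$ and $S$ homogeneous. None is exotic. It remains to find the solutions with $\mu$ nonconstant.

To normalize $R$ we may shift $\mu$ and $z$ by complex constants. This preserves the form of \eqref{R} and \eqref{sys} and changes $v$ by a constant. When $s=y$ we may also translate, replacing $(y,z)$ by $(y+y_0,z+y_0\mu)$.

In Cases 2, 3 and 4 below we write $R=M^2-4\ell N$ with polynomials $M,N$ in $\mu,z$. Then $R$ is the discriminant of
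\[
G=\ell w^2+Mw+N .
\]
The function $w=(\dot\mu-M)/(2\ell)$ is a root of $G$, and it satisfies
\begin{equation}\label{G}
G=0,\qquad \dot\mu=G_w,\qquad \dot w=-\nabla G .
\end{equation}
The last equation follows by differentiating the first and dividing by $\dot\mu$. This substitution is a version of the passage from a $\sigma$-equation to canonical variables due to Okamoto \cite{Okamoto} and Jimbo and Miwa \cite{JM}.

Conversely, let \eqref{G} hold with $G_z\not\equiv0$. Differentiating $G=0$ gives $\dot z=s\dot\mu$. The identity $R=G_w^2-4\ell G$ then gives $\dot\mu^2=R$ and
\[
\ddot\mu=G_w\nabla G_w-2\ell\,\nabla G=\tfrac12\nabla R .
\]
So \eqref{sys} holds.

In each of the three cases, $G_z$ and $G_\mu-2\mu$ are polynomials in $w$ alone, and the first is nonzero. If $G_z$ vanished identically along a solution, then $w$ would be constant, and the last equation in \eqref{G} would make $\mu$ constant. Therefore \eqref{G} is solved as follows. The last equation gives $\mu$ in terms of $w$ and $\dot w$, the first gives $z$, and the middle one becomes a second order ODE for $w$. Every solution of that ODE gives a solution of \eqref{sys}.

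\subsection{The potentials with $s=y$}
Here the dot is $d/dy$ and $v=-2\mu+q(y)/4$. We distinguish three cases by the degree of $q$.

\smallskip\noindent
\emph{Case 1. $q$ is constant.} Then $\omega=0$, and a shift of $\mu$ gives $R=-4\mu^3+2b_0\mu+2b_1z+b_2$. Hence
\[
\mu''=-6\mu^2+b_0+b_1y,\qquad v=-2\mu .
\]
Conversely, this equation and $z'=y\mu'$ imply $\mu'^2=R$ for some $b_2$. If $b_1=0$, then $-\mu$ is a Weierstrass function, possibly degenerate, and
\begin{equation}\label{v0}
v=2\wp(y-y_0).
\end{equation}
If $b_1\neq0$, translate $y$ to remove $b_0$ and put $k^5=-b_1$. Then $\mu=-k^2P(ky)$ with $P$ a solution of $P_1$, and
\begin{equation}\label{v1}
v=2k^2P,\qquad t=ky .
\end{equation}

\smallskip\noindent
\emph{Case 2. $q$ has degree one.} Then $\omega=0$ and $S$ contains $\mu z$. A shift of $\mu$ removes the term $z$ from $R$, and a translation removes $\mu^2$. So $R=\theta^2-4\mu(\mu^2+bz+d)$ with $b\ne0$, and
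\[
G=\mu w^2+\theta w+\mu^2+bz+d .
\]
Equations \eqref{G} give $w'=-w^2-2\mu-by$ and $\mu'=2\mu w+\theta$. Therefore
\[
w''=2w^3+2byw-2\theta-b,\qquad v=-2\mu-by=w'+w^2 .
\]
Put $k^3=2b$ and $w=kP(ky)$. We obtain $P_2$ with $\alpha=-\theta/b-\frac12$, and
\begin{equation}\label{v2}
v=k^2(P'+P^2),\qquad t=ky .
\end{equation}

\smallskip\noindent
\emph{Case 3. $q$ has degree two.} Then $\omega\neq0$. A translation removes $\mu z$ from $R$, a shift of $z$ removes $z$, and a shift of $\mu$ removes the constant term. So $R=\lambda^2z^2-4\mu\big((\mu+b)^2+d\big)$ and
\[
G=\mu w^2+\lambda zw+(\mu+b)^2+d .
\]
With $m=-2(\mu+b)$ we have $v=m+\omega^2y^2$, and \eqref{G} gives
\[
w'=m-w(w+2\omega y),\qquad m'=(m+2b)w+\frac{m^2+4d}{2w}.
\]
Eliminating $m$, we find
\[
w''=\frac{w'^2}{2w}+\frac32w^3+4\omega yw^2+2(\omega^2y^2+b-\omega)w+\frac{2d}w .
\]
Put $k^2=\omega$ and $w=kP(ky)$. We obtain $P_4$ with $\alpha=1-b/\omega$, $\beta=2d/\omega^2$, and
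\begin{equation}\label{v4}
v=\omega\big(P'+(P+t)^2\big),\qquad t=\sqrt\omega\,y .
\end{equation}

\subsection{The potentials with $s=y^2/4$}
Here the dot is $s\,d/ds$. Shifts remove the terms $\mu^2$ and $\mu z$, leaving
\begin{equation}\label{R1}
R=-4z\mu^2+e\mu+r(z),
\end{equation}
where $e$ is a constant and $r=\lambda^2z^2+\cdots$ has degree at most two.

\smallskip\noindent
\emph{Case 4. $r\not\equiv0$.} The discriminant of $R$ with respect to $\mu$ is $e^2+16z\,r(z)$. It is nonconstant, so it has a root, which we shift to $z=0$. Then $R(\mu,0)=(\kappa\mu+\theta)^2$ for some $\kappa,\theta$. Put $M=\lambda z+\kappa\mu+\theta$. The polynomial $R-M^2$ vanishes at $z=0$ and has no term in $z^2$, so it equals $-4zN(\mu)$ with $N$ monic and quadratic. A shift of $\mu$ makes $N=\mu^2+d$. Now $q=(\kappa+\lambda s)^2$. We set
\[
g=w(w+\lambda),\qquad m=\mu+\tfrac12\kappa w,\qquad b=\theta+\tfrac14\lambda\kappa^2,\qquad J=\frac{bw+d}{g},
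\]
so that $G=(z-\frac14\kappa^2+J)\,g+m^2$. Equations \eqref{G} become
\[
z=\frac{\kappa^2}4-J-\frac{m^2}g,\qquad \dot m=-\frac{g_w}{g}\,m^2+gJ_w-\frac{\kappa sg}2,\qquad \dot w=-2m-sg .
\]
Eliminating $m$ from these equations and from \eqref{v}, we obtain
\begin{gather}
\ddot w=\frac{g_w}{2g}\big(\dot w^2+s^2g^2\big)+(\kappa-1)sg-2gJ_w,\label{w}\\
v=\frac{(\dot w+sg)(\dot w+3sg)}{4sg}+\frac\kappa2(w+\lambda)+\frac Js+\frac{\omega^2y^2}4-\frac1{4y^2}.\label{vw}
\end{gather}

\emph{Case 4a. $\omega\neq0$.} Put $t=\lambda s$ and $w=\lambda/(P(t)-1)$. The dot is now $\Theta$, and
\[
g=\frac{\lambda^2P}{(P-1)^2},\quad g_w=\lambda\,\frac{P+1}{P-1},\quad \Theta\log P=-\frac{\lambda\dot w}g,\quad J=-\frac{P-1}2\Big(\alpha+\frac\beta P\Big),
\]
where $\alpha=-2d/\lambda^2$ and $\beta=2(d-b\lambda)/\lambda^2$. Equation \eqref{w} becomes
\[
\Theta^2\log P=\frac{g_w}{2\lambda}\big((\Theta\log P)^2-t^2\big)+(1-\kappa)t+2\lambda J_w .
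\]
Since $2\lambda J_w=(P-1)^2(\alpha+\beta/P^2)$, this is $P_5$ with $\gamma=1-\kappa$ and $\delta=-\frac12$. By \eqref{vw}, with $t=\omega y^2/2$,
\begin{equation}\label{v5}
v=\frac{\omega^2y^2}4-\frac1{4y^2}+\omega\bigg[\frac{t(P'-P)(P'-3P)}{2P(P-1)^2}+\frac{(1-\gamma)P}{P-1}-\frac{P-1}t\Big(\alpha+\frac\beta P\Big)\bigg].
\end{equation}

\emph{Case 4b. $\omega=0$.} Now $g=w^2$, and \eqref{w} reads
\[
\Big(s\frac{d}{ds}\Big)^2\log w=s^2w^2+(\kappa-1)sw+\frac{2b}w+\frac{4d}{w^2}.
\]
For $w=2P(y)/y$ this is $P_3$ with $(\alpha,\beta,\gamma,\delta)=(2\kappa-2,\,4b,\,1,\,4d)$. We have $sg=P^2$ and $\dot w=P'-P/y$, so \eqref{vw} is the case $\epsilon=1$ of
\begin{equation}\label{v3}
v=\epsilon P'+\frac34\epsilon^2P^2+\frac{P'^2+\delta}{4P^2}+\frac{\alpha P^2+\beta-P'}{2yP},\qquad \gamma=\epsilon^2,\quad t=y .
\end{equation}

In fact \eqref{main} is solvable for every $\epsilon$. For $\epsilon=1$, equations \eqref{muz} and \eqref{v} give $\phi=s(\eta^2-2\mu)$ up to a constant, and this is
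\[
\phi=\frac{y^2}4\Big(\eta^2+\epsilon P'+\epsilon^2P^2+\frac{(\alpha+\epsilon)P}y\Big).
\]
For $\epsilon\ne0$ we apply this to $\epsilon P$, which solves $P_3$ with parameters $(\alpha/\epsilon,\epsilon\beta,1,\epsilon^2\delta)$. For $\epsilon=0$ we let $\epsilon\to0$ in \eqref{main}, keeping $\alpha,\beta,\delta$ and the initial data of $P$ fixed.

\smallskip\noindent
\emph{Case 5. $r\equiv0$.} Then $\omega=0$ and $q=0$. The first two equations in \eqref{sys} give
\[
z=\frac{e\mu-\dot\mu^2}{4\mu^2},\qquad \Big(s\frac{d}{ds}\Big)^2\log\mu=-2s\mu-\frac e{2\mu}.
\]
For $\mu=-P(y)/(2y)$ this is $P_3$ with parameters $(1,4e,0,0)$. The potential $v=-\mu-z/s-1/(4y^2)$ is \eqref{v3} with $\epsilon=0$.

\subsection{The Painlev\'e property}
The passage from \eqref{fourth} to these formulas is equally valid for holomorphic solutions with complex constants. In every case $\mu$ and $z$ are constant, or rational in $y,P,P'$, with one exception. The exception is \eqref{v0}, where $-\sigma$ is a Weierstrass zeta function plus a constant. Thus $\sigma=z-s\mu$ always extends meromorphically to $\mathbb C$ if $s=y$, and to the universal cover of $\mathbb C\setminus\{0\}$ if $s=y^2/4$. By the second form of \eqref{v}, so do $v$ and $\int v\,dy$. No solution has a movable branch point.

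\section{SUMMARY OF RESULTS AND OUTLOOK}

\subsection{Quantum potentials}
Sections 2--5 prove the following form of the classification of \cite{MSW17}.

\begin{theorem}
Let $H$ be the Hamiltonian \eqref{H}, with real potential $\frac{\hbar^2}2\big(u(x)+v(y)\big)$.

\textup{(i)} If $v$ is exotic, every nontrivial fourth order integral satisfies \eqref{exotic}.

\textup{(ii)} An integral satisfying \eqref{exotic} exists if and only if the following holds for some $\omega$ with $\omega^2$ real, locally and up to translations and additive constants. The function $u$ is
\[
u^{(a)}=\omega^2x^2+cx\qquad\text{or}\qquad u^{(b)}=\tfrac14\omega^2x^2+a/x^2,
\]
and $v$ is either one of the elementary functions \eqref{elem} or one of the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\omega & s & \text{function} & v & \text{with }u^{(a)} & \text{with }u^{(b)}\\ \hline
\ne0 & y^2/4 & P_5\ (\delta=-\frac12) & \eqref{v5} & Q_2^2 & Q_1^1\\
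\ne0 & y & P_4 & \eqref{v4} & Q_1^2 & Q_2^1\\
0 & y^2/4 & P_3 & \eqref{v3} & Q_3^5 & Q_3^1\\
0 & y & P_2 & \eqref{v2} & Q_3^6 & Q_3^2\\
0 & y & P_1 & \eqref{v1} & Q_3^7 & Q_3^3\\
0 & y & \wp & \eqref{v0} & Q_3^8 & Q_3^4
\end{array}
\]
The remaining parameters and the solution $P$ are arbitrary, subject to the reality of the potential. An integral is given by \eqref{int}, with $\phi$ the real part of $s(E-\mu)+z$.

\textup{(iii)} The equations \eqref{fourth} and \eqref{sys} that determine $v$ have the Painlev\'e property.
\end{theorem}

In particular $u$ and $v$ cannot both be exotic. Up to the interchange of $x$ and $y$, the exotic potentials with a nontrivial fourth order integral are exactly the exotic members of these twelve families. As in \cite{MSW17}, the families also have special members, rational ones for example, that satisfy linear equations.

The last two columns give the names used in \cite{MSW17}. The signs $\pm1$ in that list are absorbed by $P\to-P$ for $P_2$ and by the sign of $\omega$ for $P_4$. For $P_5$, that paper uses a different parametrization of the solutions of the same equation. Its function $U$ is our $-\sigma$, its independent variable is $4s$, and its equation SD-I.b is $\dot\mu^2=R$ with $R$ as in \eqref{R1}.

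With $L_3=x\eta-y\xi$, the leading terms of $Y^{(a)}$ and $Y^{(b)}$ are $\xi\eta^3$ and $-L_3\xi\eta^2$ when $s=y$. They are $-\frac12L_3\eta^3$ and $\frac14L_3^2\eta^2$ when $s=y^2/4$. These are the four leading terms treated separately in \cite{MSW17}. Each function $v$ occurs twice in the list because the same $\phi$ produces both integrals.

\subsection{Outlook}
With $D$ understood as $\frac i2[H_2,\cdot\,]$, equations \eqref{Y} and \eqref{sep} hold for an integral of any order that is at most quadratic in $p_1$. Sections 4 and 5 depend on $\phi$ being linear in $E$. They therefore do not settle the conjecture of \cite{MSW17} that the Painlev\'e property holds for integrals of all orders.

\end{document}
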